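\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dmin}{\Delta_{\min}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The typical Szpiro ratio with prescribed torsion]{A short proof that almost all elliptic curves with prescribed torsion have the expected Szpiro ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chan's theorem that almost all elliptic curves over $\Q$ with torsion subgroup $G$ and naive height at most $H$ have Szpiro ratio within $\epsilon$ of an explicit constant $\beta_G$. We bound the proportion of exceptions by $O(1/(\epsilon\log H))$, which improves on the original estimate, and we also recover Chan's bounds for one-parameter families. The proof treats the discriminant as a weighted binary form. The radicals of its factors are estimated using only Hensel's lemma and Chebyshev's upper bound for the number of primes.
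\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write an elliptic curve $E/\Q$ as $y^2=x^3+Ax+B$, with $A,B\in\Z$ and no prime $p$ satisfying both $p^4\mid A$ and $p^6\mid B$. Its naive height and its Szpiro ratio are
\[
H(E)\coloneqq\max\{4|A|^3,27B^2\}\qquad\text{and}\qquad
\sigma(E)\coloneqq\frac{\log|\Dmin(E)|}{\log N(E)},
\]
where $\Dmin(E)$ and $N(E)$ are the minimal discriminant and the conductor. We always count curves up to $\Q$-isomorphism. Szpiro's conjecture says that, for each $\epsilon>0$, only finitely many curves have $\sigma(E)>6+\epsilon$.

The typical value of $\sigma(E)$ is smaller, and it depends on the family. Fouvry, Nair and Tenenbaum~\cite{FNT} proved that it is $1$ in the family of all elliptic curves, and Wong~\cite{Wong} bounded it by $2$ for Frey curves. Chan~\cite[Theorem~1.4]{Chan} determined it for each of the fifteen torsion subgroups in Mazur's list~\cite{Mazur}. Our purpose is to give a short proof of Chan's theorem, which is Theorem~\ref{thm:torsion} below.

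Chan's argument rests on an estimate for the radicals of the values of a general polynomial \cite[Theorem~1.2]{Chan}. That estimate is proved with the geometric sieve, the larger sieve, the large sieve, the Lang--Weil bound and mean value theorems for multiplicative functions. We neither use it nor reprove it. The polynomials that arise from elliptic curves are weighted binary forms, and for these a direct count is enough.

Fix integer weights $k\geq l\geq1$. A \emph{form} of degree $d$ is a non-zero $P\in\Z[a,b]$ with $P(u^ka,u^lb)=u^dP(a,b)$. Irreducibility and coprimality of forms are understood in $\Q[a,b]$. Call $(a,b)\in\Z^2$ \emph{primitive} if no prime $p$ satisfies both $p^k\mid a$ and $p^l\mid b$, and put
\[
\cB(X)\coloneqq\{(a,b)\text{ primitive}: |a|\leq X^k,\ |b|\leq X^l\}.
\]
Given a parameter $z$ and an integer $q\neq0$, we write
\[
q^\sharp\coloneqq\prod_{p>z}p^{v_p(q)}\qquad\text{and}\qquad\rad(q)\coloneqq\prod_{p\mid q}p.
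\]
Finally, let $\theta\coloneqq\max\{k,2\}$. Set $d^*\coloneqq d$ if $d\leq2\theta$, and $d^*\coloneqq\theta$ otherwise. Only the case $d^*=d$ is needed for torsion subgroups.

\begin{theorem}\label{thm:forms}
Let $P$ be an irreducible form of degree $d$, and let $2\leq z\leq\log X$. With $O(X^{k+l}/z)$ exceptions, every $(a,b)\in\cB(X)$ satisfies $P(a,b)\neq0$ and
\begin{equation}\label{eq:forms}
P(a,b)^\sharp\geq X^de^{-O(z)},\qquad \rad\bigl(P(a,b)^\sharp\bigr)\geq X^{d^*}e^{-O(z)}.
\end{equation}
The implied constants depend only on $P$ and the weights.
\end{theorem}

The proof, in Section~\ref{sec:forms}, has two steps. For the first inequality we keep $a$ away from the roots of $P(\,\cdot\,,b)$, both in the usual metric and in the $p$-adic metrics with $p\leq z$. This disposes of small values and of small primes at once. For the second inequality we count the pairs with $p^2\mid P(a,b)$ for each $p>z$. Splitting the primes at a logarithmic threshold follows~\cite{FNT,Chan}, and the count by Hensel's lemma is the classical first step of the squarefree sieve, as in~\cite{GM,Hooley}. For the largest primes we use the easiest case of the lattice argument of Greaves~\cite{Greaves}: a fraction of small height is determined by its residue modulo $p^2$.

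Now let $F_4$ and $F_6$ be coprime forms of degrees $4n$ and $6n$, where $n$ is a positive integer. Let $\cE$ be the family of elliptic curves
\[
E_{a,b}:y^2=x^3+F_4(a,b)x+F_6(a,b),\qquad (a,b)\in\Q^2,\quad D(a,b)\neq0,
\]
where $D\coloneqq4F_4^3+27F_6^2$. Factor $D=c_0\prod_iP_i^{\mu_i}$, with $c_0\in\Q^\times$, $\mu_i\geq1$ and pairwise coprime irreducible forms $P_i$ of degrees $d_i$. Define
\[
\lambda\coloneqq\frac{12n}{\sum_id_i}\qquad\text{and}\qquad\kappa\coloneqq\frac{12n}{\sum_id_i^*}.
\]
In Section~\ref{sec:families} we deduce the following from Theorem~\ref{thm:forms}.

\begin{theorem}\label{thm:families}
Suppose that $n=1$ or $k=l=1$. For $0<\epsilon\leq1$ and $H\geq3$, we have
\[
\#\{E\in\cE: H(E)\leq H,\ \sigma(E)\notin(\lambda-\epsilon,\kappa+\epsilon)\}\ll\frac{H^{\frac{k+l}{12n}}}{\epsilon\log H},
\]
where the implied constant depends only on $F_4$, $F_6$ and the weights.
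\end{theorem}

The case $l=1$ contains Chan's theorem on one-parameter families \cite[Theorem~1.3]{Chan}, as we check in Section~\ref{sec:onepar}. Allowing $l>1$ brings in the groups $C_1$, $C_2$ and $C_2\times C_2$, so that all fifteen torsion subgroups are handled by one argument. This weighted description comes from the work of Harron--Snowden~\cite{HS} and Bruin--Najman~\cite{BN} on counting curves by height. Write $\cE_G(H)$ for the set of $E/\Q$ with $E(\Q)_{\mathrm{tors}}\cong G$ and $H(E)\leq H$.

\begin{theorem}\label{thm:torsion}
Let $G$ be one of the groups in Mazur's list, and put
\[
\beta_G\coloneqq\begin{cases}
1&\text{for }C_1,\\
3/2&\text{for }C_2,\\
2&\text{for }C_3,\ C_2\times C_2,\\
12/5&\text{for }C_4,\\
3&\text{for }C_5,\ C_6,\ C_2\times C_4,\\
4&\text{for }C_7,\ C_8,\ C_2\times C_6,\\
9/2&\text{for }C_9,\ C_{10},\\
24/5&\text{for }C_{12},\ C_2\times C_8.
\end{cases}
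\]
For $0<\epsilon\leq1$ and $H\geq3$, we have
\[
\#\{E\in\cE_G(H):|\sigma(E)-\beta_G|\geq\epsilon\}\ll\frac{\#\cE_G(H)}{\epsilon\log H},
\]
with an absolute implied constant.
\end{theorem}

This implies \cite[Theorem~1.4]{Chan}, in which the proportion of exceptions is $O_\epsilon((\log\log H)^2/(\log H)^{1/2})$. Like Chan, we take from the literature the classical parametrisations of curves with torsion and the order of magnitude of $\#\cE_G(H)$. Both are stated in Section~\ref{sec:torsion}.

Two later papers study finer questions about conductors. Cowan~\cite{Cowan} found the limiting distribution of $N(E)/H$ among all curves of height at most $H$. Barquero-Sanchez~\cite{BS} counts curves with given non-trivial torsion by conductor, with a power-saving error term, under either a restriction on the height or a moment hypothesis. The latter work is the closer to ours, since it also uses weighted families and a bound for large prime squares. Both papers rely on local densities, which Lemma~\ref{lem:small} allows us to avoid.

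\section{Proof of Theorem~\texorpdfstring{\ref{thm:forms}}{1.1}}\label{sec:forms}

The two inequalities in~\eqref{eq:forms} will come from Lemmas~\ref{lem:small} and~\ref{lem:large} respectively.

\subsection{Preliminaries}
We use Chebyshev's bound $\pi(x)\ll x/\log x$, also in the form $z^{\pi(z)}=e^{O(z)}$.

An irreducible form $P$ of degree $d$ is either $cb$ for an integer $c$, or is not divisible by $b$. In the second case it has the shape
\begin{equation}\label{eq:shape}
P=ca^s+b\cdot(\text{terms of degree less than $s$ in $a$}),\qquad c\neq0,\quad sk=d.
\end{equation}

\begin{lemma}\label{lem:bezout}
If $P$ and $Q$ are coprime forms, then the ideal $(P,Q)$ of $\Z[a,b]$ contains $Ma^{r/k}$ and $Mb^{r/l}$ for some positive integers $M$ and $r$ with $kl\mid r$. In particular, a prime $p>M$ that divides the values of both $P$ and $Q$ at $(a,b)\in\Z^2$ divides both $a$ and $b$.
\end{lemma}

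\begin{proof}
As $P$ and $Q$ are coprime in $\Q(b)[a]$, the ideal contains a non-zero element of $\Z[b]$. Being generated by forms, it contains each term of that element. The same holds with $a$ and $b$ exchanged, and we take suitable multiples of the two monomials obtained.
\end{proof}

\subsection{Small values and small primes}

\begin{lemma}\label{lem:small}
Let $h\in\Z[x]$ have degree $s\geq1$, and let $2\leq z\leq\sqrt{Y}$. All but $O(Y/z)$ integers $x$ with $|x|\leq Y$ satisfy $h(x)\neq0$ and $h(x)^\sharp\geq Y^se^{-O(z)}$. The implied constants depend only on $s$.
\end{lemma}

\begin{proof}
Write $h=c\prod_{j=1}^s(x-\alpha_j)$ over $\overline{\Q}\subset\mathbb{C}$, and extend each $p$-adic absolute value to $\overline{\Q}$. Discard $x$ if, for some $j$,
\[
|x-\alpha_j|<Y/z\qquad\text{or}\qquad|x-\alpha_j|_p<z^{-2}\ \text{ for some }p\leq z.
\]
The first condition removes $O(Y/z)$ integers. Two distinct integers that satisfy the second condition with the same $j$ and $p$ are congruent modulo a power of $p$ exceeding $z^2$, so they are more than $z^2$ apart. The second condition therefore removes $O(\pi(z)Y/z^2)=O(Y/z)$ integers. For every remaining $x$ we have
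\[
h(x)^\sharp=|h(x)|\prod_{p\leq z}|h(x)|_p\geq c^\sharp\bigl(Yz^{-1-2\pi(z)}\bigr)^s\geq Y^se^{-O(z)}.\qedhere
\]
\end{proof}

\subsection{Squares of large primes}

\begin{lemma}\label{lem:large}
Let $P$ be an irreducible form, let $X\geq1$, and let $p$ be a prime that is sufficiently large in terms of $P$. Then
\[
S(p)\coloneqq\#\{(a,b)\in\cB(X):ab\neq0,\ p^2\mid P(a,b)\}\ll\frac{X^{k+l}}{p^2}+X^l.
\]
If $k=l=1$ and $p>2X$, then $S(p)\ll1$. The implied constants depend only on $P$.
\end{lemma}

\begin{proof}
If $P=cb$, then $p^2\mid b$ and both claims are clear. So let $P$ be as in~\eqref{eq:shape}, with $p\nmid c$.

A solution with $p\mid b$ also has $p\mid a$, and there are at most $4X^{k+l}/p^2$ such pairs. Now fix $b$ with $p\nmid b$. Lemma~\ref{lem:bezout}, applied to $P$ and $\partial P/\partial a$, shows that the roots of $P(\,\cdot\,,b)$ modulo $p$ are simple. By Hensel's lemma there are at most $s$ roots modulo $p^2$, which leaves $O(X^k/p^2+1)$ values of $a$. Summing over $b$ proves the first claim.

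Suppose that $k=l=1$ and $p>2X$. Then $p\nmid b$, and $a/b$ is congruent to one of the at most $s$ roots of $P(\,\cdot\,,1)$ modulo $p^2$. If $(a,b)$ and $(a',b')$ give the same root, then
\[
p^2\mid ab'-a'b\qquad\text{and}\qquad|ab'-a'b|\leq2X^2<p^2.
\]
Thus $a/b=a'/b'$, and primitivity gives $(a',b')=\pm(a,b)$. Hence $S(p)\leq2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
We may assume that $z$ is large in terms of $P$, since otherwise all of $\cB(X)$ can be counted as exceptional. Note that $z\leq\log X\leq\sqrt X$. If $P$ is as in~\eqref{eq:shape}, apply Lemma~\ref{lem:small} to $P(\,\cdot\,,b)$ with $Y=X^k$, for each $b$. If $P=cb$, apply it in the variable $b$ with $Y=X^l$. In either case the first inequality in~\eqref{eq:forms} holds with $O(X^{k+l}/z)$ exceptions.

Choose $C\geq1$, depending only on $P$, such that $|P(a,b)|\leq CX^d$ on $\cB(X)$. Discard the $O(X^k)$ pairs with $ab=0$, and the pairs counted by $S(p)$ for $z<p\leq CX^\theta$. By Lemma~\ref{lem:large},
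\[
\sum_{z<p\leq CX^\theta}S(p)\ll\frac{X^{k+l}}{z}+
\begin{cases}
X^l\pi(CX^k)&\text{if }k\geq2,\\
X\pi(2X)+\pi(CX^2)&\text{if }k=1.
\end{cases}
\]
This is $O(X^{k+l}/z)$, by Chebyshev's bound and $z\leq\log X$.

Consider a remaining pair. If $P(a,b)^\sharp$ is squarefree, the second inequality in~\eqref{eq:forms} follows from the first, because $d^*\leq d$. If it is not, then $p^2\mid P(a,b)^\sharp$ for some $p>CX^\theta$. This forces $d>2\theta$, so $\rad(P(a,b)^\sharp)\geq p>X^\theta=X^{d^*}$.
\end{proof}

\section{Szpiro ratio of weighted families}\label{sec:families}

We prove Theorem~\ref{thm:families} by first counting parameters in $\cB(X)$ and then comparing $X$ with the naive height. All constants in this section may depend on $F_4$, $F_6$ and the weights.

\subsection{Ordering by the size of the parameters}

\begin{lemma}\label{lem:box}
Let $X\geq2$ and $0<\epsilon\leq1$. All but $O(X^{k+l}/(\epsilon\log X))$ pairs $(a,b)\in\cB(X)$ satisfy $D(a,b)\neq0$ and $\lambda-\epsilon<\sigma(E_{a,b})<\kappa+\epsilon$.
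\end{lemma}

\begin{proof}
Put $z\coloneqq\eta\epsilon\log X$, where $\eta\in(0,1)$ is a constant to be chosen. The claim is trivial if $z$ is bounded, so assume that $z$ is large. Discard the exceptions to Theorem~\ref{thm:forms} for each $P_i$. Also discard the pairs for which $ab=0$ or some prime $p>z$ divides both $a$ and $b$. The number of these is
\[
\ll X^k+\sum_{p>z}\frac{X^{k+l}}{p^2}\ll\frac{X^{k+l}}{z}.
\]

Let $E=E_{a,b}$ come from a remaining pair. By Lemma~\ref{lem:bezout}, no prime $p>z$ divides two of the $P_i(a,b)$, and none divides both $F_4(a,b)$ and $F_6(a,b)$. A prime $p>z$ dividing the discriminant $-16D(a,b)$ therefore does not divide $F_4(a,b)$. At such a prime the equation is minimal and the reduction is multiplicative \cite[VII.1 and VII.5]{AEC}. It follows that
\[
\Dmin(E)^\sharp=\prod_i\bigl(P_i(a,b)^\sharp\bigr)^{\mu_i}\qquad\text{and}\qquad N(E)^\sharp=\prod_i\rad\bigl(P_i(a,b)^\sharp\bigr).
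\]
Conductor exponents over $\Q$ are at most $8$ \cite[IV.10]{ATAEC}, so $1\leq N(E)/N(E)^\sharp\leq z^{8\pi(z)}=e^{O(z)}$. We also have $\sum_i\mu_id_i=12n$, and the trivial bounds $\Dmin(E)\ll X^{12n}$ and $P_i(a,b)\ll X^{d_i}$. Together with~\eqref{eq:forms}, these give
\[
\frac{\log|\Dmin(E)|}{\log X}=12n+O(\eta\epsilon),\qquad
\sum_id_i^*-O(\eta\epsilon)\leq\frac{\log N(E)}{\log X}\leq\sum_id_i+O(\eta\epsilon),
\]
with implied constants independent of $\eta$ and $\epsilon$. For $\eta$ small enough, the quotient $\sigma(E)$ lies in $(\lambda-\epsilon,\kappa+\epsilon)$.
\end{proof}

\subsection{Passing to the naive height}
The next lemma is due to Harron--Snowden \cite[Section~2]{HS} for $l=1$ and to Bruin--Najman \cite[Section~6]{BN} in general. We include a proof.

\begin{lemma}\label{lem:height}
Suppose that $n=1$ or $k=l=1$. There is a constant $K\geq2$ such that every $E\in\cE$ with $H(E)\leq H$ is isomorphic to $E_{a,b}$ for some $(a,b)\in\cB(KH^{1/(12n)})$.
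\end{lemma}

\begin{proof}
Replacing $(a,b)$ by $(u^ka,u^lb)$ with $u\in\Q^\times$ does not change the isomorphism class of $E_{a,b}$, so we can take $(a,b)$ to be primitive. The minimal short equation of $E$ then has $A=F_4(a,b)/w^4$ and $B=F_6(a,b)/w^6$ for some positive integer $w$.

For $p\leq\infty$, put $\rho_p\coloneqq\max\{|a|_p^{1/k},|b|_p^{1/l}\}$. By Lemma~\ref{lem:bezout}, each of $Ma^{r/k}$ and $Mb^{r/l}$ can be written as $UF_4+VF_6$, where $U$ and $V$ are zero or forms of degrees $r-4n$ and $r-6n$. Evaluating at $(a,b)$ and dividing by $\rho_p^r$, we find that
\begin{equation}\label{eq:local}
|M|_p\leq K_p\max\bigl\{|w^4A|_p\,\rho_p^{-4n},\ |w^6B|_p\,\rho_p^{-6n}\bigr\},
\end{equation}
where $K_\infty$ is a constant and $K_p=1$ for $p<\infty$.

Every prime $p$ satisfies $\rho_p^n>1/p$. Indeed, for $n=1$ this is the definition of primitivity, and for $k=l=1$ we have $\rho_p=1$. If $j\coloneqq v_p(w)\geq1$, then~\eqref{eq:local} gives $v_p(M)>4(j-1)$, and hence $v_p(M)\geq j$. Thus $w\mid M$. Since $|A|\leq H^{1/3}$ and $|B|\leq H^{1/2}$, the case $p=\infty$ of~\eqref{eq:local} now gives $\rho_\infty\ll H^{1/(12n)}$.
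\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Lemma~\ref{lem:height}, each curve to be counted comes from an exceptional pair in Lemma~\ref{lem:box} with $X=KH^{1/(12n)}$.
\end{proof}

\subsection{One-parameter families}\label{sec:onepar}
Consider the family
\begin{equation}\label{eq:onepar}
y^2=x^3+f(t)x+g(t),\qquad t\in\Q,
\end{equation}
where $f,g\in\Q[t]$ are coprime and $\max\{\frac14\deg f,\frac16\deg g\}=n/m$, for positive integers $n$ and $m$ of which at least one is $1$. After replacing $(f,g)$ by $(u^4f,u^6g)$, we may assume that $f,g\in\Z[t]$. Take $(k,l)=(m,1)$ and
\begin{equation}\label{eq:homog}
F_4\coloneqq b^{4n}f(a/b^m),\qquad F_6\coloneqq b^{6n}g(a/b^m).
\end{equation}
These forms are coprime, because $f$ and $g$ are coprime and $b$ does not divide both forms. The curve~\eqref{eq:onepar} is $E_{t,1}$, so Theorem~\ref{thm:families} applies to it.

The lower and upper constants in \cite[Theorem~1.3]{Chan} are $\lambda$ and $\kappa_1\coloneqq12n/\sum_i(d_i/w_i)$. Here $w_i=1$ if $P_i$ is a constant multiple of $a$, and $w_i=\max\{1,d_i-2\}$ otherwise. We have $d_i/w_i\leq d_i^*$ for every $i$. This is clear if $d_i\leq2\theta$, and otherwise $d_i/w_i=d_i/(d_i-2)<2\leq\theta$. Hence $\kappa\leq\kappa_1$. For large $H$, the family~\eqref{eq:onepar} contains $\gg H^{(m+1)/(12n)}$ curves of height at most $H$ \cite[Proposition~2.1]{HS}. So Theorem~\ref{thm:families} yields \cite[Theorem~1.3]{Chan}, with the proportion of exceptions reduced to $O(1/\log H)$.

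\section{Szpiro ratio for each torsion subgroup}\label{sec:torsion}

To prove Theorem~\ref{thm:torsion}, it remains to attach to each $G$ a family $\cE$ containing all curves with torsion subgroup $G$, and to read off the degrees $d_i$. The data are collected in Tables~\ref{tab:small} and~\ref{tab:large}. We will compare Theorem~\ref{thm:families} with the following count.

\begin{theorem}[{Harron--Snowden \cite[Section~1.2]{HS}}]\label{thm:HS}
Let $G$ be a group in Mazur's list, with $k$, $l$ and $n$ as in Tables~\ref{tab:small} and~\ref{tab:large}. Then $\#\cE_G(H)\asymp H^{\frac{k+l}{12n}}$ for all sufficiently large $H$.
\end{theorem}

\subsection{When \texorpdfstring{$\#G\leq4$}{G has order at most 4}}
A curve with $G\subseteq E(\Q)$ can be put in the standard form shown in Table~\ref{tab:small}, with $a,b\in\Q$; see \cite[Table~3]{Kubert}. For the weights listed there, the invariants $c_4$ and $c_6$ of the equation are forms of degrees $4$ and $6$. We take $n=1$, $F_4=-27c_4$ and $F_6=-54c_6$, so that $E\cong E_{a,b}$ and $D$ is a constant multiple of the discriminant. The table shows that $F_4$ and $D$ are coprime, and therefore so are $F_4$ and $F_6$.

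\subsection{When \texorpdfstring{$\#G>4$}{G has order greater than 4}}
For these ten groups there is a universal curve over an open subset of the $t$-line, given in \cite[Table~3]{Kubert}. By \cite[Section~3.2]{HS}, it has a model~\eqref{eq:onepar} with $f$ and $g$ coprime of degrees $4n$ and $6n$, and every $E$ with $G\subseteq E(\Q)$ is isomorphic to the fibre at some $t\in\Q$. We take $k=l=1$ and define $F_4$ and $F_6$ by~\eqref{eq:homog}. The discriminants are classical~\cite{Barrios,Kubert}, and Table~\ref{tab:large} lists them for a suitable choice of $t$. At $(a,b)=(1,t)$ they agree, up to constants, with the entries of \cite[Table~2]{Chan}.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Every row of the two tables has $n=1$ or $k=l=1$, and has $d_i\leq2\theta$ for all $i$. Hence $\kappa=\lambda$, and the last column shows that $\lambda=\beta_G$. By Theorem~\ref{thm:families}, the number of $E\in\cE_G(H)$ with $|\sigma(E)-\beta_G|\geq\epsilon$ is $O(H^{\frac{k+l}{12n}}/(\epsilon\log H))$. Theorem~\ref{thm:HS} now gives the result for large $H$, and for bounded $H$ it is trivial. The implied constant is absolute because there are only fifteen groups.
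\end{proof}

\begin{table}[ht]
\caption{The groups of order at most $4$. Here $n=1$, and $F_4$ and $D$ are given up to constant factors.}\label{tab:small}
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccccc}
\hline
$G$&$(k,l)$&equation&$F_4$&$D$&$d_i$&$\lambda$\\
\hline\hline
$C_1$&$(6,4)$&$y^2=x^3+bx+a$&$b$&$27a^2+4b^3$&$12$&$1$\\
$C_2$&$(4,2)$&$y^2=x^3+bx^2+ax$&$b^2-3a$&$a^2(b^2-4a)$&$4,4$&$3/2$\\
$C_3$&$(3,1)$&$y^2+bxy+ay=x^3$&$b(b^3-24a)$&$a^3(b^3-27a)$&$3,3$&$2$\\
$C_2\times C_2$&$(2,2)$&$y^2=x(x-a)(x-b)$&$a^2-ab+b^2$&$a^2b^2(a-b)^2$&$2,2,2$&$2$\\
$C_4$&$(2,1)$&$y^2+bxy+aby=x^3+ax^2$&$b^4-16ab^2+16a^2$&$a^4b^2(b^2-16a)$&$2,1,2$&$12/5$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The groups of order greater than $4$. Here $k=l=1$, and $D$ is given up to a constant factor.}\label{tab:large}
\footnotesize
\setlength{\tabcolsep}{4pt}
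\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccc}
\hline
$G$&$n$&$D$&$\sum d_i$&$\lambda$\\
\hline\hline
$C_5$&$1$&$a^5b^5(a^2-11ab-b^2)$&$4$&$3$\\
$C_6$&$1$&$a^6b^2(a+b)^3(9a+b)$&$4$&$3$\\
$C_2\times C_4$&$1$&$a^4b^2(4a+b)^4(8a+b)^2$&$4$&$3$\\
$C_7$&$2$&$a^7b^7(a-b)^7(a^3-8a^2b+5ab^2+b^3)$&$6$&$4$\\
$C_8$&$2$&$a^8b^2(a-b)^8(2a-b)^4(8a^2-8ab+b^2)$&$6$&$4$\\
$C_2\times C_6$&$2$&$b^6(a-b)^6(a-5b)^6(a-3b)^2(a+3b)^2(a-9b)^2$&$6$&$4$\\
$C_9$&$3$&$a^9b^9(a-b)^9(a^2-ab+b^2)^3(a^3-6a^2b+3ab^2+b^3)$&$8$&$9/2$\\
$C_{10}$&$3$&$a^{10}b^5(a-b)^{10}(2a-b)^5(a^2-3ab+b^2)^2(4a^2-2ab-b^2)$&$8$&$9/2$\\
$C_{12}$&$4$&$a^{12}b^2(a-b)^{12}(2a-b)^6(3a^2-3ab+b^2)^4(2a^2-2ab+b^2)^3(6a^2-6ab+b^2)$&$10$&$24/5$\\
$C_2\times C_8$&$4$&$a^8b^8(2a+b)^8(4a+b)^8(8a^2+4ab+b^2)^4(8a^2+8ab+b^2)^2(8a^2-b^2)^2$&$10$&$24/5$\\
\hline
\end{tabular}
\end{table}

\end{document}
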